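\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{mainD}{Theorem D}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathcal{S}}

\title{Projections of Symmetric Cores and Alcoves via Periodic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beazley, Nichols, Park, Shi, and Youcis found a bijection from symmetric
$(2n)$-cores with first part $k$ to symmetric $(2n-2)$-cores with first part at
most $k-\lceil k/n\rceil$. They showed that it lowers Coxeter length by $k$,
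projects minimal alcove walks to minimal alcove walks, and preserves Bruhat
order. We give short proofs of all four statements. We write each point of
$\R^n$ as a sequence indexed by the integers, from which both its alcove and its
core can be read. The bijection then erases two residue classes of positions,
and the $k$ hyperplanes that it forgets correspond to the $k$ boxes in the first
row of the core.
\end{abstract}

\maketitle

\section{Introduction}

Core partitions label the blocks of symmetric groups \cite{JK}, and they also
label the minimal length coset representatives in the affine symmetric group.
Berg, Jones, and Vazirani \cite{BJV} used the second labeling to interpret a
bijection of Berg and Vazirani, between $n$-cores with first part $k$ and
$(n-1)$-cores with first part at most $k$, as a projection of root lattices.

In type $C$, the quotient $\Ct_n/C_n$ is labeled by symmetric $(2n)$-cores; see
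Hanusa and Jones \cite{HJ}. Beazley, Nichols, Park, Shi, and Youcis \cite{BNPSY}
constructed the corresponding bijection and described its effect on alcoves.
Their proof of bijectivity describes the domain and codomain by four systems of
inequalities. Their geometric results rest on a Walk Lifting Lemma, which is
proved by an induction involving good alcoves and clusters of alcoves. In this
paper we prove their main results without these tools. We use only textbook
facts about partitions and Coxeter groups, each of which is stated below.

\subsection{Summary of the Main Results}

Fix $n\geq 2$ and $k\geq 1$. Write $\Sym_{2n}^{k}$ and $\Sym_{2n}^{\leq k}$ for
the sets of symmetric $(2n)$-cores with first part equal to $k$ and at most $k$,
respectively. Give the box $(i,j)$ of such a core the label $j-i$ modulo $2n$.
Mark each row whose last label agrees with that of the first row, and each
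column whose last label agrees with that of the first column. The map $\Phi_n$
removes all marked rows and columns. (It fixes the empty core, so there is
nothing to prove for $k=0$.) The following four theorems are those of
\cite{BNPSY}, with the same letters.

\begin{mainA}
The map $\Phi_n$ restricts to a bijection
$\Sym_{2n}^{k}\to\Sym_{2n-2}^{\leq k-\lceil k/n\rceil}$.
\end{mainA}

We identify a core with its minimal length coset representative $w$ and with its
coroot lattice point $w(0)\in\Z^n$.

\begin{mainB}
If $w\in\Sym_{2n}^k$, then $\ell(\Phi_n(w))=\ell(w)-k$.
\end{mainB}

The lattice points of $\Sym_{2n}^k$ lie on a hyperplane $H_n^k$ on which one
coordinate is constant; see Section~\ref{sec:map}. Let $\pi$ be the orthogonal
projection onto $H_n^k$, which is identified with $\R^{n-1}$ by the other
coordinates.

\begin{mainC}
If $w\in\Sym_{2n}^k$ and $\A^1\to\cdots\to\A^r$ is an alcove walk for $w$, then
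$\pi(\A^1)\to\cdots\to\pi(\A^r)$ is an alcove walk for $\Phi_n(w)$, possibly with
repetitions. If the first walk is minimal, then so is the second once its
repetitions are removed.
\end{mainC}

\begin{mainD}
For any lattice points $a,b\in H_n^k$, we have $a\leq b$ in the strong Bruhat
order on $\Ct_n/C_n$ if and only if $\pi(a)\leq\pi(b)$ in the strong Bruhat order
on $\Ct_{n-1}/C_{n-1}$.
\end{mainD}

Theorem D is stated here for the whole hyperplane, as in the body of
\cite{BNPSY}, and not only for the points of $\Sym_{2n}^k$.

\subsection{Earlier Work and Further Directions}

Several of our ingredients are known. The deletion of abacus runners comes from
\cite{BJV} and \cite{BNPSY}. We number the abacus as do Bradford, Harris, Jones,
Komarinski, Matson, and O'Shea \cite{BHJKMO}, and the count which produces
$k-\lceil k/n\rceil$ appears in their bijection between abaci and lecture hall
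partitions. Bousquet-M\'elou and Eriksson \cite{BME} obtained lecture hall
partitions by sorting inversions into classes, and Hanusa and Savage \cite{HS}
relate the largest part to the last bead. In that language, Theorems A and B
describe the removal of the largest part. Our arguments do not pass through
these bijections. The sequences we use are a real-valued variant of the infinite
permutations of \cite{EE}. The passage from an alcove to its projection
resembles the pattern map of Billey and Braden \cite{BiBr}.

The simplification comes from using one model for cores and alcoves together,
and from counting the hyperplanes that a walk crosses instead of lifting the
walk. It would be interesting to do the same in types $B$ and $D$, as proposed
in \cite{BNPSY}. There the coroot lattice has a parity condition which deleting
a coordinate can violate, and we do not treat those cases.

\subsection{Organization of the Paper}

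Sections~\ref{sec:alcoves} and \ref{sec:cores} describe alcoves and cores in
terms of sequences. We prove Theorem A in Section~\ref{sec:map}, Theorems B and
C in Section~\ref{sec:geometry}, and Theorem D in Section~\ref{sec:bruhat}. The
last two sections are independent of each other.

\section{Weyl Groups, Alcoves, and Sequences}\label{sec:alcoves}

We first recall some facts from \cite[Chapter 4]{Hum}. In this section and the
next we allow $n=1$. The group $\Ct_n$ consists of the maps
$v\mapsto\sigma v+a$ of $\R^n$, where $\sigma\in C_n$ is a signed permutation
and $a\in\Z^n$. Its arrangement $\HH_n$ consists of the hyperplanes
$v_i\pm v_j=c$ and $2v_i=c$, for $i<j$ and $c\in\Z$. The group acts simply
transitively on the \emph{alcoves}, which are the components of the complement
of $\HH_n$. The Coxeter generators $s_0,\dots,s_n$ are the reflections in the
walls of the fundamental alcove
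\[
\A_\circ=\{v\in\R^n : \tfrac12>v_1>\cdots>v_n>0\}.
\]
The length $\ell(w)$ is the number of hyperplanes separating $\A_\circ$ from
$w\A_\circ$, and $\ell(s_iw)<\ell(w)$ exactly when the wall of $s_i$ is one of
them.

An \emph{alcove walk for $w$} is a sequence of alcoves from $\A_\circ$ to
$w\A_\circ$ in which consecutive alcoves are adjacent, that is, separated by
exactly one hyperplane. It is \emph{minimal} if it has $\ell(w)$ steps. A
hyperplane is crossed an odd number of times exactly when it separates the two
ends, so a walk is minimal if and only if it crosses no hyperplane twice.

We now extend each $v\in\R^n$ to the unique sequence $v\colon\Z\to\R$ such that
$v(i)=v_i$ for $1\leq i\leq n$ and
\begin{equation}\label{eq:rules}
v(x+2n)=v(x)-1,\qquad v(1-x)=1-v(x)\qquad\text{for all }x\in\Z.
\end{equation}
Thus $(v(1),\dots,v(2n))=(v_1,\dots,v_n,-v_n,\dots,-v_1)$. All congruences below
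are modulo $2n$. As $x$ runs through $\Z$, the expression $v(x)$ runs exactly
once through the functions $\pm v_i+c$ with $c\in\Z$. Consequently:
\begin{enumerate}
\item[(i)] The hyperplanes of $\HH_n$ are those given by $v(x)=v(y)$ with
$x\not\equiv y$.
\item[(ii)] The alcove $\A_\circ$ consists of the strictly decreasing sequences.
\item[(iii)] The wall of $s_i$ is $v(i)=v(i+1)$, and $s_i$ exchanges the entries
in positions $x$ and $x+1$ for every $x\equiv\pm i$. The difference
$v(x)-v(x+1)$ is the same for all these $x$.
\end{enumerate}

The map $wC_n\mapsto w(0)$ identifies $\Ct_n/C_n$ with $\Z^n$. For $a\in\Z^n$,
let $w_a$ be the unique shortest element of the corresponding coset. We write
$\ell(a)=\ell(w_a)$ and call $\A_a=w_a\A_\circ$ the \emph{distinguished alcove}
of $a$. The next lemma is the standard description of this alcove: it is the one
entered on leaving $a$ in the direction of $\A_\circ$.

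\begin{lem}\label{lem:dist}
Let $a\in\Z^n$ and $p\in\A_\circ$. Then $a+t(p-a)\in\A_a$ for all small $t>0$.
A hyperplane $v(x)=v(y)$ with $x<y$ separates $\A_a$ from $\A_\circ$ if and only
if $a(x)<a(y)$.
\end{lem}

\begin{proof}
Since $p$ lies on no hyperplane, the points $a+t(p-a)$ with $t>0$ small lie in a
single alcove $w\A_\circ$. Its closure contains $a$, and $0$ is the only lattice
point in the closure of $\A_\circ$, so $w(0)=a$. The hyperplanes separating
$w\A_\circ$ from $\A_\circ$ are those having $a$ and $p$ strictly on opposite
sides. These hyperplanes separate $\A_\circ$ from every alcove whose closure
contains $a$, so $w=w_a$. The last claim follows because $p(x)>p(y)$.
\end{proof}

\section{Core Partitions as Sequences}\label{sec:cores}

We use the usual encoding of a partition $\lambda$, with transpose $\lambda'$,
by its boundary; see \cite[Section 2.7]{JK}. The integers $\lambda_i-i+1$ for
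$i\geq1$ are the \emph{beads} of $\lambda$. The remaining integers are its
\emph{gaps}, and these are the numbers $j-\lambda'_j$ for $j\geq1$. A set of
integers is the set of beads of a partition exactly when its positive members
and its nonpositive nonmembers are finite and equal in number.

Row $i$ corresponds to the bead $b=\lambda_i-i+1$, and column $j$ to the gap
$g=j-\lambda'_j$. The box $(i,j)$ lies in $\lambda$ exactly when $g<b$, and then
its hook length is $b-g$. In particular:
\begin{enumerate}
\item[(i)] The first part $\lambda_1$ is the largest bead. It is also the number
of gaps smaller than that bead.
\item[(ii)] The partition is symmetric if and only if $x\mapsto 1-x$ exchanges
beads and gaps.
\item[(iii)] The partition is a $(2n)$-core, meaning that no hook length is
divisible by $2n$, if and only if $x-2n$ is a bead whenever $x$ is.
\end{enumerate}

Given $a\in\Z^n$, declare that
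\[
x\text{ is a bead}\iff a(x)>0.
\]
By \eqref{eq:rules}, these are the beads of a symmetric $(2n)$-core
$\lambda(a)$. Conversely, given such a core, let $a(x)$ be the least integer $j$
for which $x+2nj$ is a gap. This sequence satisfies \eqref{eq:rules} by (ii) and
(iii), and the two constructions are mutually inverse. Since $a_i$ is the level
of the last bead on runner $i$ of the abacus, $a\mapsto\lambda(a)$ is the
correspondence between lattice points and cores used in \cite{HJ,BNPSY}.

\section{The Projection as a Deletion of Positions}\label{sec:map}

Put
\[
D=\{x\in\Z : x\equiv k\text{ or }x\equiv 1-k\},\qquad k'=k-\lceil k/n\rceil .
\]
The set $D$ is invariant under $x\mapsto x+2n$ and $x\mapsto 1-x$. It has exactly
one element in each block $\{jn+1,\dots,jn+n\}$, because $x\mapsto1-x$ exchanges
the residues of $1,\dots,n$ with those of $n+1,\dots,2n$. Let $q$ be its element
in $\{1,\dots,n\}$, and let $\pi\colon\R^n\to\R^{n-1}$ delete the coordinate
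$v_q$.

Let $e\colon\Z\to\Z\setminus D$ be the increasing bijection with
$e(0)\leq0<e(1)$. The invariance of $D$ gives $e(x+2n-2)=e(x)+2n$ and
$e(1-x)=1-e(x)$. Hence $v\circ e$ satisfies \eqref{eq:rules} with $n-1$ in place
of $n$, and so
\begin{equation}\label{eq:erase}
\pi(v)=v\circ e.
\end{equation}
In words, $\pi$ erases the positions in $D$. Since $k$ is the element of $D$ in
the $\lceil k/n\rceil$th positive block, exactly $k'$ of the numbers $1,\dots,k$
lie outside $D$. Therefore
\begin{equation}\label{eq:count}
e(x)>k\iff x>k'.
\end{equation}

Finally, define
\[
H_n^k=\{v\in\R^n : v(k)=1\}.
\]
By \eqref{eq:rules}, its equation is $v_q=\lceil k/2n\rceil$ if $k\equiv q$, and
$v_q=-\lceil k/2n\rceil$ otherwise. Thus $H_n^k$ and $\pi$ are the hyperplane
and the projection of \cite{BNPSY}. For $a\in H_n^k\cap\Z^n$ we have
$a(k+2nj)=1-j$ and $a(1-k+2nj)=-j$. So the beads of $\lambda(a)$ in $D$ do not
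depend on $a$; they are
\begin{equation}\label{eq:beads}
k,\ k-2n,\ k-4n,\ \dots\qquad\text{and}\qquad 1-k-2n,\ 1-k-4n,\ \dots.
\end{equation}

\begin{lem}\label{lem:first}
For $a\in\Z^n$, we have $\lambda(a)_1=k$ if and only if $a\in H_n^k$ and
$\lambda(\pi(a))_1\leq k'$.
\end{lem}

\begin{proof}
If $k$ is the largest bead, then $a(k)>0\geq a(k+2n)=a(k)-1$, so $a\in H_n^k$.
For any $a\in H_n^k$, the largest bead in $D$ is $k$ by \eqref{eq:beads}. Hence
$\lambda(a)_1=k$ exactly when no bead outside $D$ exceeds $k$. By
\eqref{eq:erase} and \eqref{eq:count}, this says that no bead of
$\lambda(\pi(a))$ exceeds $k'$.
\end{proof}

\begin{prop}\label{prop:phi}
If $\lambda(a)_1=k$, then $\Phi_n(\lambda(a))=\lambda(\pi(a))$.
\end{prop}

\begin{proof}
The boxes of $\lambda(a)$ are the pairs of a gap $g$ and a bead $b$ with $g<b$,
and they all satisfy $1-k\leq g<b\leq k$. The row of $b$ ends with the label
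$b-1$, and the column of $g$ ends with the label $g$. So $\Phi_n$ removes the
rows with $b\equiv k$ and the columns with $g\equiv1-k$. By \eqref{eq:beads},
these are all the beads and gaps of $D$ in the interval $[1-k,k]$. The surviving
boxes are thus the pairs with $g,b\notin D$, and by \eqref{eq:erase} they form
the diagram of $\lambda(\pi(a))$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The map $\pi\colon H_n^k\cap\Z^n\to\Z^{n-1}$ is a bijection, since it deletes a
constant integer coordinate. By Lemma~\ref{lem:first}, it restricts to a
bijection $\Sym_{2n}^k\to\Sym_{2n-2}^{\leq k'}$. By Proposition~\ref{prop:phi},
this restriction is $\Phi_n$.
\end{proof}

\begin{exam}\label{ex:main}
Take $n=3$ and $a=(1,2,-2)$, so that $\lambda(a)=(10,9,6,5,5,3,2,2,2,1)$ and
$k=10$. The entries in the positions of $D$ are underlined below.
\[
\begin{array}{c|rrrrrrrrrrrr}
x    & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
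a(x) & 1 & 2 & \underline{-2} & \underline{2} & -2 & -1 & 0 & 1 &
\underline{-3} & \underline{1} & -3 & -2
\end{array}
\]
Erasing them leaves the sequence of $\pi(a)=(1,2)$. Its core is $(6,3,3,1,1,1)$,
and here $k'=6$.
\end{exam}

\section{The Projection of Alcoves and Walks}\label{sec:geometry}

The hyperplanes of $\HH_n$ whose equations do not involve $v_q$ are exactly the
preimages $\pi^{-1}(K)$ of the hyperplanes $K\in\HH_{n-1}$. Moreover,
\begin{equation}\label{eq:sep}
K\text{ separates }\pi(\A)\text{ from }\pi(\A')
\iff \pi^{-1}(K)\text{ separates }\A\text{ from }\A'.
\end{equation}

\begin{lem}\label{lem:alcove}
The map $\pi$ sends each alcove onto an alcove, and $\pi(\A_a)=\A_{\pi(a)}$ for
all $a\in\Z^n$.
\end{lem}

\begin{proof}
Deleting any one coordinate maps $\A_\circ$ onto the fundamental alcove of
$\R^{n-1}$. For $w\in\Ct_n$, the map $\pi\circ w$ is the deletion of some
coordinate followed by an element of $\Ct_{n-1}$. Hence $\pi(w\A_\circ)$ is an
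alcove. For $p\in\A_\circ$ and small $t>0$, Lemma~\ref{lem:dist} shows that the
point $\pi(a)+t(\pi(p)-\pi(a))$ lies in both $\pi(\A_a)$ and $\A_{\pi(a)}$. So
these two alcoves are equal.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $a=w(0)$. By Lemma~\ref{lem:alcove}, the projected sequence consists of
alcoves and leads from the fundamental alcove to $\A_{\pi(a)}$. This is the
alcove of $\Phi_n(w)$ by Proposition~\ref{prop:phi}. By \eqref{eq:sep}, a step
across $\pi^{-1}(K)$ projects to a step across $K$, and a step across a
hyperplane involving $v_q$ projects to a repetition. If the original walk
crosses no hyperplane twice, then neither does the projected walk. It is
therefore minimal once the repetitions are removed.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $a=w(0)$. By Lemma~\ref{lem:alcove} and \eqref{eq:sep}, the difference
$\ell(a)-\ell(\pi(a))$ counts the hyperplanes which involve $v_q$ and separate
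$\A_a$ from $\A_\circ$. Since $v(k)$ is $\pm v_q$ plus an integer, the
hyperplanes involving $v_q$ are
\[
v(x)=v(k)\qquad\text{for }x\not\equiv k,
\]
each listed once. We have $a(k)=1$. By Lemma~\ref{lem:dist}, such a hyperplane
is counted exactly when $x>k$ and $a(x)>1$, or $x<k$ and $a(x)<1$. The first
case does not occur, because $k$ is the largest bead. The second says that $x$
is a gap smaller than $k$. No such gap is congruent to $k$, and there are
$\lambda(a)_1=k$ of them.
\end{proof}

\begin{exam}
In Example~\ref{ex:main}, the gaps smaller than $10$ are
$-9,-7,-3,-1,0,3,5,6,7,9$. Every minimal walk to $\A_a$ has $17$ steps. The ten
steps across the corresponding hyperplanes $v(x)=v(10)$ collapse under $\pi$,
and the other seven form a minimal walk to $\A_{(1,2)}$.
\end{exam}

\section{The Projection and Bruhat Order}\label{sec:bruhat}

For $a,b\in\Z^n$, write $a\leq b$ if $w_a\leq w_b$ in the strong Bruhat order.
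Let $N_a(x)$ be the number of beads of $\lambda(a)$ that are greater than
$x\in\Z$. The following criterion is a restatement of the theorem of Hanusa and
Jones \cite[Theorem 5.11]{HJ} that Bruhat order is containment of cores, which
in type $A$ is due to Lascoux \cite{Las}. It is quoted in \cite{BNPSY}. For
completeness we prove it by the customary induction on the lifting property
\cite[Proposition 2.2.7]{BB}, used in this form: if $s$ is a Coxeter generator
and $sw<w$, then $u\leq w$ if and only if $\min(u,su)\leq sw$.

\begin{prop}\label{prop:bruhat}
We have $a\leq b$ if and only if $N_a(x)\leq N_b(x)$ for all $x\in\Z$.
\end{prop}

\begin{proof}
We induct on $\ell(b)$. If $b=0$, both conditions say that $a=0$, since
$N_a(0)=0$ only for the empty core. Otherwise choose $i$ with $s_iw_b<w_b$, and
put $I=\{x\in\Z: x\equiv\pm i\}$. For $c\in\Z^n$, let $c^-$ be obtained by
arranging each pair $c(x),c(x+1)$ with $x\in I$ in weakly decreasing order. By
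Lemma~\ref{lem:dist}, we have $s_iw_c<w_c$ exactly when $c(i)<c(i+1)$. In that
case $c^-=s_ic$, and $s_iw_c$ is shortest in its coset because $w_c$ is.
Otherwise $c^-=c$. Thus $\min(w_c,s_iw_c)=w_{c^-}$, and the lifting property
gives $a\leq b\iff a^-\leq b^-$.

By induction, it remains to prove that $N_a\leq N_b\iff N_{a^-}\leq N_{b^-}$.
Outside $I$ we have $N_{c^-}=N_c$, so either condition implies that
$N_a\leq N_b$ outside $I$. We show that this in turn implies both conditions.
Let $x\in I$, so that $x\pm1\notin I$ by parity. For any $c$, the number
$N_c(x)$ is the average of $N_c(x-1)$ and $N_c(x+1)$, rounded down if
$c(x)\geq c(x+1)$ and rounded up if $c(x)\leq c(x+1)$. The averages for $a$ and
$a^-$ agree, as do those for $b$ and $b^-$, and the former is at most the
latter. Since $N_b(x)$ is rounded up, $N_a(x)\leq N_b(x)$. Since $N_{a^-}(x)$ is
rounded down, $N_{a^-}(x)\leq N_{b^-}(x)$.
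\end{proof}

\begin{proof}[Proof of Theorem D]
By \eqref{eq:beads}, the cores of $a$ and $b$ have the same beads in $D$, and
these cancel in $N_b-N_a$. So \eqref{eq:erase} gives
\[
N_b(y)-N_a(y)=N_{\pi(b)}(x)-N_{\pi(a)}(x)
\qquad\text{whenever } e(x)\leq y<e(x+1).
\]
The functions $N_b-N_a$ and $N_{\pi(b)}-N_{\pi(a)}$ therefore take the same set
of values, and Proposition~\ref{prop:bruhat} completes the proof.
\end{proof}

\end{document}
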